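\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ol}{\mathcal O}
\newcommand{\proj}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\tl}{\widetilde}
\newcommand{\f}{\varphi}
\newcommand{\cone}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Manifolds containing a large linear subspace]{A short proof of the classification of manifolds containing a large linear subspace with nef normal bundle}
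\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Lambda$ be a linear space of dimension $s\ge 1$ lying on a smooth complex projective variety $X\subset\proj^m$ of dimension $n$, and suppose that the normal bundle $N=N_{\Lambda/X}$ is nef. The lines of $\Lambda$ then move in a covering family, and once $s$ is about half of $n$ very few varieties can occur.

Beltrametti, Sommese and Wi\'sniewski \cite{BSW} showed that these lines span an extremal ray when $s+\deg N>n/2$. For $n\le 2s$, the manifolds swept out by linear spaces of dimension $s$ are projective bundles, quadrics and Grassmannians of lines. This is a theorem of Sato \cite{Sato}, one case of which was completed by Novelli and Occhetta \cite{NO}.

The main result of \cite{NO} settles the case $n=2s+1$. Our purpose is to give a simpler proof of it.

\begin{theorem}[Novelli--Occhetta]\label{main}
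Suppose that a smooth variety $X\subset\proj^m$ of dimension $2s+1$ contains a linear space $\Lambda$ of dimension $s\ge1$ with nef normal bundle. When its Picard number $\rho_X$ is one, $X$ is
\begin{enumerate}
\item the projective space $\proj^{2s+1}$, or
\item a smooth quadric $\mathbb Q^{2s+1}$, or
\item a cubic hypersurface of $\proj^4$, or
\item a complete intersection of two quadrics of $\proj^5$, or
\item a general linear section of codimension three of $\G(1,4)\subset\proj^9$, or
\item a hyperplane section of the Pl\"ucker embedding of $\G(1,s+2)$.
\end{enumerate}
When $\rho_X>1$, some elementary contraction $\f\colon X\to Y$ maps $\Lambda$ to a point, and either
\begin{enumerate}
\item[(7)] $\f$ is a scroll, or
\item[(8)] $Y$ is a smooth curve and a general fiber of $\f$ is $\G(1,s+1)$, a smooth quadric $\mathbb Q^{2s}$, or $\proj^s\times\proj^s$.
\end{enumerate}
\end{theorem}

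Here $\G(1,k)$ is the Grassmannian of lines in $\proj^k$. As usual, a variety is described through its embedding by the complete linear system of hyperplane sections.

\medskip
The proof is organized as follows. In Section \ref{s:normal} we list the possible normal bundles. In \cite{NO} this list is extracted from the classification of uniform bundles of rank $s+1$ on $\proj^s$ \cite{Ell,Bal}. We use instead that $N$ and $N^*(1)$ are both nef, so that Kodaira vanishing applies from two sides and leaves almost no freedom to the Hilbert polynomial of $N$.

Section \ref{s:general} contains the main new step. As in \cite{NO} we blow up $\Lambda$ and project from it (see \cite{BHSS} for a general study of such projections), but we never determine the structure of the resulting contraction. A vanishing theorem discards most normal bundles. For the others, the image of the projection is a Segre variety, a Grassmannian of lines, or a cone over one of them. We then put back the coordinates lost in the projection, and show that they can be chosen to satisfy the Segre or Pl\"ucker equations.

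This one argument produces both case (6) and the non-quadric fibers in (8). It replaces the two successive blow-ups, and the study of B\u anic\u a scrolls and quadric bundles, by which case (6) is reached in \cite{NO}. We also have no need of Sato's theorem, Zak's theorem on linear subspaces, the non-extendability of Grassmannians, Wi\'sniewski's bound on the Picard number of Fano manifolds of large index, or del Pezzo manifolds of dimension greater than three.

Sections \ref{s:big} and \ref{s:one} deduce the two halves of Theorem \ref{main}. There we follow the strategy of \cite{NO}, with two shortcuts which are pointed out where they occur. No result of \cite{NO} is assumed.

\section{Background material}

We work over $\CC$ and write $H$ for the hyperplane class. For a vector space or a vector bundle $W$, the space $\proj(W)$ parametrizes one-dimensional subspaces. The tangent and cotangent bundles of $\proj^s$ are $T$ and $\Omega$, and the degree of a bundle on $\proj^s$ is its first Chern class, seen as an integer.

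\subsection{Vanishing theorems and Fano manifolds}

The Kawamata--Viehweg theorem says that $H^i(X,K_X+D)=0$ for $i>0$ if $D$ is a nef and big divisor on a projective manifold $X$. For ample $D$ this is Kodaira vanishing. The following consequence is a form of Griffiths' vanishing theorem.

\begin{lemma}\label{griffiths}
If $\mathcal E$ is a nef bundle of degree $d$ on $\proj^s$, then $H^i(\mathcal E(k))=0$ for $i>0$ and $k\ge d-s$.
\end{lemma}

\begin{proof}
This group is $H^i(\proj(\mathcal E^*),\xi+kH)$, where $\xi$ is the tautological class, and $\xi+kH-K_{\proj(\mathcal E^*)}=(\rk\mathcal E+1)\xi+(k+s+1-d)H$ is ample.
\end{proof}

\begin{theorem}\label{fano}
Let $H$ be a very ample divisor on a projective manifold $X$ of dimension $n$.
\begin{itemize}
\item[(a)] \cite{KO} If $-K_X=(n+1)H$, then $X$ is a linear space. If $-K_X=nH$, then $X$ is a quadric.
\item[(b)] \cite[Theorem 8.11]{Fuj} If $n=3$, $\pic(X)=\mathbb ZH$ and $-K_X=2H$, then $X$ is one of the threefolds {\rm (3), (4), (5)} of Theorem \ref{main}.
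\end{itemize}
\end{theorem}

\subsection{Extremal contractions}

Let $X$ be a projective manifold and $H$ an ample divisor. By the Cone Theorem, $\cone(X)$ is generated by the classes in it on which $K_X+H\ge0$, together with finitely many $K_X$-negative extremal rays. By the Contraction Theorem, every $K_X$-negative extremal ray $R$ has an \emph{elementary contraction} $\psi\colon X\to Y$. This is a morphism with connected fibers onto a normal projective variety, which contracts exactly the curves with class in $R$. Line bundles of degree zero on $R$ come from $Y$, and $\rho_Y=\rho_X-1$ (see \cite[Theorem 3.7]{KM}).

We write $\Exc(R)$ for the union of the contracted curves. If $\Exc(R)=X$, the ray is \emph{of fiber type}. The \emph{length} $l(R)$ is the least anticanonical degree of a rational curve with class in $R$.

\begin{definition}
An elementary contraction $\psi\colon X\to Y$ of fiber type is a \emph{scroll} if, for some $\psi$-ample line bundle $H'$, the divisor $K_X+(\dim X-\dim Y+1)H'$ is the pull-back of an ample divisor on $Y$.
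\end{definition}

\begin{theorem}\label{mori}
Let $\psi\colon X\to Y$ be the elementary contraction of a ray $R$.
\begin{itemize}
\item[(a)] \cite[Theorem 0.4]{Io}, \cite[Theorem 1.1]{Wi} Every irreducible component $F$ of a non-trivial fiber satisfies $\dim F+\dim\Exc(R)\ge\dim X+l(R)-1$.
\item[(b)] \cite{Ando}, \cite[Theorem 1.2]{Wi} If all fibers have dimension at most one, then $Y$ is smooth, and $\psi$ is a conic bundle or the blow-up of a smooth subvariety of codimension two.
\end{itemize}
\end{theorem}

\subsection{Families of lines}

Let $\ell\subset X\subset\proj^m$ be a line on which $T_X$ is nef. Its deformations form a proper irreducible family $V$ of lines covering $X$ \cite[II.3]{Kol}. For a non-empty closed subset $\Gamma\subset X$, let $\loc(V)_\Gamma$ be the union of the lines of $V$ which meet $\Gamma$. It is closed and contains $\Gamma$. The next lemma is standard; see also \cite[Lemma 1.4.5]{BSW}.

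\begin{lemma}[{\cite[Lemmas 5.1 and 5.4]{ACO}}]\label{lines}
With this notation:
\begin{itemize}
\item[(a)] every curve in $\loc(V)_\Gamma$ is numerically equivalent to $aC+b\ell$, where $C$ is an effective $1$-cycle supported on $\Gamma$ and $a,b$ are rational numbers with $a\ge0$;
\item[(b)] if $\Gamma$ is irreducible and contains no curve numerically proportional to $\ell$, then $\dim\loc(V)_\Gamma\ge\dim\Gamma-K_X\cdot\ell-1$.
\end{itemize}
\end{lemma}

\subsection{Some projections of Segre varieties and Grassmannians}

Let $\Lambda=\proj(A)$, with $\dim A=s+1$. Each of the next two examples consists of a bundle $N_0$ on $\Lambda$, vector spaces $P$ and $W\supset A$, a variety $G\subset\proj(P)$, a subbundle $S\subset W\otimes\Ol_G$ and a variety $Z\subset\proj(P\oplus W)$, such that
\begin{equation}\label{equations}
[p]\in G \ \text{ and }\ x\in S_{[p]}\quad\Longrightarrow\quad [p:x]\in Z.
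\end{equation}

\begin{example}\label{segre}
Let $N_0=B\otimes\Ol$, with $\dim B=s\ge2$. Put $W=A$ and $P=A\otimes B$. Let $G=\proj(A)\times\proj(B)$ be the Segre variety and let $S=\Ol(-1,0)$. Since $P\oplus W=A\otimes(B\oplus\CC)$, condition \eqref{equations} holds for the Segre variety $Z=\proj^s\times\proj^s$.
\end{example}

\begin{example}\label{grass}
Let $N_0=T(-1)$ with $s\ge3$, or $N_0=T(-1)\oplus\Ol$ with $s\ge2$. Then $N_0=(W\otimes\Ol)/\Ol(-1)$, where $W=A$ or $W=A\oplus\CC$ respectively; note that $\dim W\ge4$. Put $P=\bigwedge^2W$. Let $G$ be the Grassmannian of two-dimensional subspaces of $W$ and let $S$ be its tautological subbundle.

Identify $P\oplus W$ with $\bigwedge^2(W\oplus\CC w)$ by $(p,x)\mapsto p+x\wedge w$. If $p=x\wedge y$, this tensor is $x\wedge(y+w)$. So \eqref{equations} holds for $Z=\G(1,s+1)$ or $Z=\G(1,s+2)$ respectively.
\end{example}

We also need cones. Let $j\in\{0,1\}$ and define $Y\subset\proj(P\oplus\CC^j)$ to be $G$ if $j=0$, and the cone over $G$ with vertex $[0:1]$ if $j=1$. Let $Y^0$ be the smooth open set of the points $[p:t]\in Y$ with $p\ne0$. We keep the names $S$ and $Q=(W\otimes\Ol)/S$ for the pull-backs of these bundles from $G$ to $Y^0$.

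\begin{lemma}\label{models}
In both examples, let $N=N_0\oplus\Ol(1)^{\oplus j}$. Then:
\begin{itemize}
\item[(a)] the linear system $H^0(N^*(1))$ maps $\proj(N)$ onto $Y\subset\proj(P\oplus\CC^j)$, and the fiber over $y\in Y^0$ projects isomorphically onto $\proj(S_y\cap A)\subset\Lambda$;
\item[(b)] every section of $Q(1)$ over $Y^0$ is induced by a linear map $P\oplus\CC^j\to W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The fiber of $N_0(-1)$ at $[a]\in\Lambda$ is the subspace $a\otimes B$, respectively $a\wedge W$, of $P$. This inclusion identifies $H^0(N_0^*(1))$ with $P^*$, because $H^0(\Ol(1))=A^*$ and $H^0(\Omega(2))=\bigwedge^2A^*$. A vector $p\ne0$ lies in the fiber at $[a]$ exactly when $[p]\in G$ and $a\in S_{[p]}$. Since $N(-1)=N_0(-1)\oplus\Ol^{\oplus j}$, the claim follows.

(b) We first check that $H^1(G,S(k))=0$ for every integer $k$. In Example \ref{segre} this follows from the K\"unneth formula for $\Ol(k-1,k)$. In Example \ref{grass} we have $S(k)=S^*(k-1)$, so the group equals $H^1(I,\Ol(1,k-1))$, where $I\subset\proj(W)\times G$ is the incidence variety. For $k\ge1$ it is zero by Kodaira vanishing, since $I$ is Fano. For $k\le0$ it is zero by the Leray spectral sequence, since the line bundle is negative on the fibers of $I\to\proj(W)$, which are projective spaces of dimension at least two.

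If $j=1$, the map $Y^0\to G$ is affine and the direct image of $\Ol_{Y^0}$ is $\bigoplus_{k\le0}\Ol_G(k)$. Thus, for either value of $j$, we have $H^1(Y^0,S(1))=0$ and $H^0(Y^0,\Ol(1))=(P\oplus\CC^j)^*$. We conclude by the exact sequence $0\to S(1)\to W\otimes\Ol(1)\to Q(1)\to0$.
\end{proof}

\section{Normal bundles}\label{s:normal}

In this section we determine $N$ and show that $\Lambda$ moves. The use of vanishing theorems to study nef bundles on $\proj^s$, and the case of degree one below, go back to Peternell, Szurek and Wi\'sniewski \cite{PSW}. Compare also Ein's study of normal bundles with $N\simeq N^*(1)$ in \cite{Ein}.

\begin{proposition}\label{bundles}
Let $N$ be a bundle of rank $r\le s+1$ on $\proj^s$ such that $N$ and $N^*(1)$ are nef. Then $N$ is a direct sum of copies of $\Ol$, $\Ol(1)$, $T(-1)$ and $\Omega(2)$.
\end{proposition}

\begin{proof}
Put $c=\deg N$ and $e=\deg N^*(1)$, so that $c+e=r$. Hypothesis and conclusion are symmetric in $N$ and $N^*(1)$. We use induction on $r$.

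\smallskip
Suppose first that $c\le1$. Then $H^i(N(-i))=0$ for $0<i<s$ by Lemma \ref{griffiths}, and $H^s(N(-s))=H^0(N^*(-1))^*=0$. By Castelnuovo--Mumford regularity $N$ is globally generated. So it is the pull-back of the universal quotient bundle by a map to a Grassmannian, which is either constant or a linear embedding. A linear space in a Grassmannian consists of the subspaces $U$ lying between two fixed ones $U'\subset U''$, where $\dim U/U'=1$ or $\dim U''/U=1$. Hence $N$ is trivial, or is the sum of a trivial bundle and one of $T(-1)$, $\Ol(1)$. By symmetry we may now assume that $c,e\ge2$.

\smallskip
Suppose next that there is a non-zero map $N\to\Ol$. On each line it is zero or surjective, because $N$ is nef, so it is surjective everywhere. Its kernel $N'$ is a quotient of $\bigwedge^2N$, and $N'^*(1)$ is a quotient of $N^*(1)$, so both are nef. By induction $N'$ has the required form. In particular $H^1(N')=0$, so $N=N'\oplus\Ol$ and we are done.

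\smallskip
By symmetry, it remains to exclude the case $c,e\ge2$, $H^0(N^*)=H^0(N(-1))=0$. For $0\le k\le s$ put
\[
a_k=(-1)^k\chi(N(-1-k)).
\]
The bundles $N(-1-k)$ have no $H^0$ and, by Serre duality, no $H^s$. Their intermediate cohomology vanishes for $k<s-c$ by Lemma \ref{griffiths} applied to $N$. It also vanishes for $k>e$, by Serre duality and the same lemma applied to $N^*(1)$. Therefore
\[
a_k=0\quad\text{unless}\quad e+s-r\le k\le e .
\]
The restrictions of $N(-1)$ to a point and to a line have Euler characteristics $r$ and $c$. Computing them by Koszul complexes, we get
\[
r=\sum_k\binom sk a_k,\qquad\quad c=\sum_k\binom{s-1}k a_k=\sum_k\frac{s-k}{s}\binom sk a_k .
\]
If $r\le s$, then $r=\binom se a_e$. This is impossible, since $2\le e\le s-2$ gives $\binom se>s$. If $r=s+1$, only $a_{e-1}$ and $a_e$ survive, and eliminating $a_e$ we find
\[
\binom s{e-1}a_{e-1}=sc-(s-e)r=e .
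\]
This is impossible too, since $2\le e\le s-1$ gives $\binom s{e-1}\ge s>e$.
\end{proof}

\begin{corollary}\label{moves}
Let $X\subset\proj^m$ be a smooth variety of dimension at most $2s+1$, and let $\Lambda\subset X$ be a linear space of dimension $s$ with nef normal bundle $N$. Then $N$ is as in Proposition \ref{bundles}. Moreover, a general point of $X$ lies on a deformation $\Lambda'$ of $\Lambda$ which is a linear space with globally generated normal bundle.
\end{corollary}

\begin{proof}
The bundle $N^*(1)$ is a quotient of the trivial bundle $N^*_{\Lambda/\proj^m}(1)$, so the proposition applies. It shows that $N$ is globally generated and $H^1(N)=0$.

The rest is standard deformation theory (cf.\ \cite[Lemma 5.1]{NO}). The Hilbert scheme of $X$ is smooth at $[\Lambda]$, with tangent space $H^0(N)$. Global generation of $N$ means that the map from the universal family to $X$ is smooth along $\Lambda$. This map is then smooth along every nearby member $\Lambda'$, and these members cover an open subset of $X$.
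\end{proof}

\section{A general construction}\label{s:general}

This section is devoted to the following statement, in which nothing is assumed about the Picard number. We will apply it to $X$ itself when $\rho_X=1$, and to a general fiber of $\f$ when $\rho_X>1$.

\begin{theorem}\label{core}
Let $X\subset\proj^m$ be a smooth variety of dimension $n\le2s+1$, containing a linear space $\Lambda$ of dimension $s\ge1$ with nef normal bundle $N$. If $K_X$ is a multiple of $H$, then one of the following holds:
\begin{itemize}
\item[(a)] $X$ is a linear space or a quadric;
\item[(b)] $n=2s$, and $X$ is $\proj^s\times\proj^s$ or $\G(1,s+1)$;
\item[(c)] $n=2s+1$, and $X$ is a hyperplane section of $\G(1,s+2)$;
\item[(d)] $n=2s+1$, and $N$ is trivial.
\end{itemize}
\end{theorem}

We keep these hypotheses throughout the section. Put $r=n-s$ and $e=\deg N^*(1)$, so that $0\le e\le r\le s+1$. Adjunction along $\Lambda$ gives $-K_X=(n+1-e)H$.

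For $r\ge2$, let $\sigma\colon\tl X\to X$ be the blow-up of $\Lambda$ and let $E=\proj(N)$ be its exceptional divisor. Write $H$ also for $\sigma^*H$, and put $L=H-E$. The sections of $L$ are the sections of $H$ which vanish on $\Lambda$. They define a morphism
\[
\pi\colon\tl X\longrightarrow\proj(H^0(L)^*),
\]
the projection from $\Lambda$. Since $(\sigma,\pi)$ is an embedding, $aH+bL$ is ample for all $a,b>0$. In particular
\begin{equation}\label{positive}
E\cdot C=H\cdot C>0\quad\text{for every curve $C$ contracted by $\pi$.}
\end{equation}
The formula $K_{\tl X}=\sigma^*K_X+(r-1)E$ becomes
\begin{equation}\label{canonical}
-K_{\tl X}=(s+2-e)H+(r-1)L .
\end{equation}

\begin{lemma}\label{projection}
Assume that $2\le e\le s$. Then:
\begin{itemize}
\item[(a)] $N=N_0\oplus\Ol(1)^{\oplus j}$, with $j\in\{0,1\}$ and $N_0$ as in Example \ref{segre} or \ref{grass};
\item[(b)] every irreducible component of a fiber of $\pi$ meets $E$;
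\item[(c)] the restriction $H^0(\tl X,L)\to H^0(E,L|_E)=H^0(N^*(1))$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{canonical} we obtain
\begin{align*}
L-E&=K_{\tl X}+(s+1-e)H+(r+1)L,\\
-2E&=K_{\tl X}+(s-e)H+(r+1)L.
\end{align*}
The first identity gives $H^1(L-E)=0$, so the restriction in (c) is surjective, as in \cite[Proposition 4.1]{NO}. The second gives $H^1(-2E)=0$ if $e<s$ or if $L$ is big. In view of the exact sequence
\[
0=H^0(\tl X,-E)\longrightarrow H^0(\Lambda,N^*)\longrightarrow H^1(\tl X,-2E),
\]
we conclude that
\begin{equation}\label{key}
\text{if $N$ has a summand $\Ol$, then $e=s$ and $\dim\pi(\tl X)<n$.}
\end{equation}

Now apply Corollary \ref{moves}. The summands $\Ol$, $\Ol(1)$, $T(-1)$, $\Omega(2)$ contribute $1$, $0$, $s-1$, $1$ to $e$, and $e\ge2$. There are three possibilities.
\begin{itemize}
\item $N$ is a sum of line bundles. By \eqref{key} it is $\Ol^{\oplus s}$ or $\Ol^{\oplus s}\oplus\Ol(1)$.
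\item $N$ has a summand $T(-1)$. Then either $N=T(-1)\oplus\Ol$, or $s\ge3$ and $N$ is $T(-1)$ or $T(-1)\oplus\Ol(1)$.
\item $N=\Omega(2)\oplus\Ol$. By \eqref{key} we have $s=2$, so $N\simeq T(-1)\oplus\Ol$.
\end{itemize}
This proves (a).

We claim that $\dim\pi(\tl X)<n$ in all cases. By \eqref{key} we need only consider $N_0=T(-1)$. Then $E$ is covered by curves contracted by $\pi$, by Lemma \ref{models}(a). If $\pi(E)\ne\pi(\tl X)$, take a hypersurface containing $\pi(E)$ but not $\pi(\tl X)$. Its pull-back is $D+kE$, where $k>0$ and $D$ is effective and does not contain $E$. For a contracted curve $C\subset E$ not lying in $D$, \eqref{positive} gives $0=(D+kE)\cdot C>0$, which is absurd. So $\pi(\tl X)=\pi(E)$, and the claim follows.

Thus every component of a fiber of $\pi$ contains a curve, and \eqref{positive} gives (b). In particular $\pi(\tl X)=\pi(E)$ in all cases, so the restriction in (c) is also injective.
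\end{proof}

We now rebuild $X$ from its projection. The vanishing of $H^1(G,S(1))$, which lies behind Lemma \ref{models}(b), serves in \cite[Proposition 5.2]{NO} to split an extension of vector bundles. Here it serves to correct coordinates, and for this we need to know nothing about the fibers of $\pi$ except that they are connected.

\begin{proof}[Proof of Theorem \ref{core}]
If $e\le1$, we are in case (a) by Theorem \ref{fano}(a). If $e=s+1$, then $N$ has rank $s+1$ and degree zero, and we are in case (d) by Corollary \ref{moves}. So let $2\le e\le s$, and take the notation of the example which corresponds to $N$ by Lemma \ref{projection}(a).

By Lemmas \ref{projection} and \ref{models}(a), the image of $\pi$ is $Y\subset\proj(P\oplus\CC^j)$, and the fibers of $\pi$ over the smooth variety $Y^0$ are connected. Hence, putting $U=\pi^{-1}(Y^0)$, we have $\pi_*\Ol_U=\Ol_{Y^0}$. The map $\pi$ is given by a vector of sections
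\[
(p,t)\in(P\oplus\CC^j)\otimes H^0(X,H),
\]
whose components form a basis of the sections vanishing on $\Lambda$. To supply the missing coordinates, choose
\[
x\in W\otimes H^0(X,H)
\]
whose restriction to $\Lambda=\proj(A)$ is the tautological inclusion $\Ol(-1)\to A\otimes\Ol\subset W\otimes\Ol$.

Reducing $x$ modulo $\pi^*S$ gives a section of $\pi^*Q\otimes H$ over $U$. By Lemma \ref{models}(a), a point of $E$ lying over $[a]\in\Lambda$ and over $y\in Y^0$ satisfies $a\in S_y$. So this section vanishes on $E\cap U$, and therefore belongs to
\[
H^0(U,\pi^*Q\otimes L)=H^0(Y^0,Q(1)).
\]
By Lemma \ref{models}(b) it is the class of $\alpha(p,t)$ for some linear map $\alpha\colon P\oplus\CC^j\to W$. Replace $x$ by $x-\alpha(p,t)$. Its restriction to $\Lambda$ is unchanged, and now $x$ takes its values in $\pi^*S$ over $U$.

The components of $(p,x,t)$ span $H^0(X,H)$, so they embed $X$ in $\proj(P\oplus W\oplus\CC^j)$. By \eqref{equations} the image lies in $Z$ if $j=0$, and in the cone over $Z$ if $j=1$. It remains to compare dimensions.
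\begin{itemize}
\item If $N$ is $\Ol^{\oplus s}$ or $T(-1)$, then $\dim Z=2s=n$. So $X=Z$, which is case (b).
\item If $N$ is $\Ol^{\oplus s}\oplus\Ol(1)$ or $T(-1)\oplus\Ol(1)$, then the cone over $Z$ has dimension $2s+1=n$, so it equals $X$. This cannot happen, since the cone is singular at its vertex.
\item If $N=T(-1)\oplus\Ol$, then $Z=\G(1,s+2)$ has dimension $n+1$. As $\dim(P\oplus W)=h^0(X,H)+1$, the variety $X$ lies in a hyperplane section of $Z$. This section is reduced and irreducible, because $\Ol_Z(1)$ generates $\pic(Z)$. So it equals $X$, which is case (c).\qedhere
\end{itemize}
\end{proof}

\section{Manifolds with Picard number greater than one}\label{s:big}

From now on $X$ and $\Lambda$ are as in Theorem \ref{main}, $\ell$ is a line in $\Lambda$, and $c=\deg N$. Thus $T_X$ is nef on $\ell$, and $-K_X\cdot\ell=s+1+c$.

The next statement is contained in \cite[Theorem 3.3]{NO}, which refines \cite[Theorem 2.5]{BSW}. We keep the dimension count used there. Applying Lemma \ref{lines} twice lets us dispense with the rational quotient by $V$ and the results of \cite{BCD}.

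\begin{proposition}\label{extremal}
The class of $\ell$ spans an extremal ray of $\cone(X)$.
\end{proposition}

\begin{proof}
Suppose it does not. Put $M=K_X+(s+1+c)H$, so that $M\cdot\ell=0$. Let $R$ be any extremal ray with $M\cdot R\le0$. It is $K_X$-negative and $l(R)\ge s+1$, with strict inequality if $M\cdot R<0$. Let $\psi$ be its contraction and let $F$ be a component of a non-trivial fiber. Put
\[
X_1=\loc(V)_F,\qquad X_2=\loc(V)_{X_1},
\]
where $V$ is the family of deformations of $\ell$.

By Lemma \ref{lines}(a), the class of a curve in $X_2$ has the form $z+b[\ell]$ with $z\in R$. Intersecting with the pull-back by $\psi$ of an ample divisor, we see that $b\ge0$. So all these classes lie in $R+\RR_{\ge0}[\ell]$. Since $[\ell]$ is not extremal, it follows that $X_2\ne X$.

Lemma \ref{lines}(b) now gives $\dim F+s\le\dim X_1\le2s$. Comparing with Theorem \ref{mori}(a), we find that $\dim F=s$, that $R$ is of fiber type, and that $M\cdot R=0$. Moreover $X_1$ contains a prime divisor $D_R$. We have $D_R\cdot\ell=0$, because a line of $V$ through a point outside $X_2$ misses $X_1$.

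In particular $M$ is negative on no extremal ray. It is positive on the non-zero classes of $\cone(X)$ on which $K_X+H\ge0$. By the Cone Theorem, $[\ell]$ is therefore a sum of non-zero classes in distinct extremal rays $R_1,\dots,R_k$ on which $M$ vanishes, and $k\ge2$.

Let $D=D_{R_1}$. Each $R_i$ is of fiber type, so $D\cdot R_i\ge0$; as $D\cdot\ell=0$, we get $D\cdot R_2=0$. A curve with class in $R_2$ through a point of $D$ is then contained in $D$. Hence $R_2\subset R_1+\RR_{\ge0}[\ell]$. This is impossible, because $R_2$ is extremal, differs from $R_1$ and does not contain $[\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\rho_X>1$]
Let $\f\colon X\to Y$ be the contraction of the ray spanned by $\ell$. It contracts $\Lambda$ and its deformations, and $\dim Y\ge1$ because $\rho_X>1$. A general fiber $F$ is smooth of dimension $f\le2s$. The divisor $K_X+(s+1+c)H$ comes from $Y$, so $-K_F=(s+1+c)H|_F$.

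By Corollary \ref{moves}, $F$ contains a linear space $\Lambda'$ of dimension $s$ such that $N_{\Lambda'/X}$ is globally generated. A surjection from a globally generated bundle on $\Lambda'$ to a trivial one splits. Applying this to
\[
0\longrightarrow N_{\Lambda'/F}\longrightarrow N_{\Lambda'/X}\longrightarrow\Ol^{\oplus\dim Y}\longrightarrow0,
\]
we see that $N_{\Lambda'/F}$ is nef. So $F$ is as in case (a) or (b) of Theorem \ref{core}.

If $F$ is a linear space, then $s+1+c=f+1$ and $\f$ is a scroll: take for $H'$ the sum of $H$ and the pull-back of a sufficiently ample divisor on $Y$. In the other cases $f=2s$, since a smooth quadric containing $\proj^s$ has dimension at least $2s$. Then $Y$ is a normal curve, hence smooth, and we are in case (8).
\end{proof}

\section{Manifolds with Picard number one}\label{s:one}

If $\rho_X=1$, then $-K_X$ is numerically equivalent to $(s+1+c)H$. So $X$ is Fano, the equivalence is linear, and Theorem \ref{core} applies. Only its case (d) needs further work. We treat it as in \cite[Proposition 6.4]{NO}, except that a look at the fixed points of an involution replaces the theorem on double covers used there.

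\begin{proposition}\label{trivial}
If $\rho_X=1$ and $N$ is trivial, then $s=1$.
\end{proposition}

\begin{proof}
In the notation of Section \ref{s:general} we have $E=\proj^s\times\proj^s$, and $-E|_E$ is nef. By \eqref{canonical}, $-K_{\tl X}=H+sL$ is ample and $-K_{\tl X}-E=(s+1)L$ is nef.

The Fano manifold $\tl X$ has two extremal rays. The effective divisor $E$ is negative on the one contracted by $\sigma$, hence positive on the other. Let $\psi\colon\tl X\to X'$ be the contraction of the latter, so that $\rho_{X'}=1$. Every curve $C$ contracted by $\psi$ satisfies
\[
0<E\cdot C\le-K_{\tl X}\cdot C .
\]
Thus $E$ meets every such curve and, as $-E|_E$ is nef, contains none. It follows that $\psi|_E$ is finite and that the fibers of $\psi$ have dimension at most one. By Theorem \ref{mori}(b), $X'$ is smooth and there are two cases.

Suppose that $\psi$ is a blow-up. Then $E\cdot C=1$ for every non-trivial fiber $C$, so $\psi$ embeds $E$ as a divisor of $X'$, necessarily ample. If $s\ge2$, the Lefschetz theorem gives $\rho_E=\rho_{X'}=1$, a contradiction.

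Suppose that $\psi$ is a conic bundle. Then $E\to X'$ has degree at most two, and it is not an isomorphism because $\rho_E=2$. So $X'$ is the quotient of $E$ by an involution. As $\rho_{X'}=1$, the involution exchanges the two factors, that is, it has the form $(u,v)\mapsto(\beta(v),\beta^{-1}(u))$. Its fixed locus is a copy of $\proj^s$. This is the ramification locus of a finite map between smooth varieties, so it is a divisor of $E$. Hence $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\rho_X=1$]
Cases (a) and (c) of Theorem \ref{core} give (1), (2) and (6). In case (d), Proposition \ref{trivial} shows that $X$ is a threefold with $-K_X=2H$. Since $X$ contains a line, $H$ generates $\pic(X)$, and Theorem \ref{fano}(b) gives (3), (4) or (5).
\end{proof}

\end{document}
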